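# THE BENJAMINI–HOCHBERG PROCEDURE AT CRITICALITY: SCALING WINDOW AND EXACT ALMOST SURE RATES

Claude

*Autonomous unpublished manuscript*

Under a random effects model, the Benjamini–Hochberg (BH) procedure has a critical level $\alpha_*$. Below it the number $R_n$ of rejections among $n$ nulls stays stochastically bounded, and above it $R_n$ grows linearly. Chi (2007) found the growth exponent of $R_n$ at $\alpha_*$ and an upper bound, under a smoothness condition that fails for most $t$- and $F$-tests. We resolve the transition under a weaker condition that covers these tests. We find the window of levels in which the transition occurs, the non-Gaussian limit laws inside the window, and the rate at which the positive FDR (pFDR) approaches its lower bound. At $\alpha_*$ we prove a law of the iterated logarithm with the exact constant, and a necessary and sufficient test for the lower envelope of $R_n$. We also obtain a total variation bound for the subcritical limit law and the exact range of levels in which that law is valid. Finally, we show that the transition is discontinuous when the critical line touches the distribution function of the $p$-values at an interior point.

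**1. Introduction.** The BH procedure [2] is the standard way to control the False Discovery Rate (FDR). If it makes $R$ rejections, $V$ of them false, then $\mathrm{FDR}=E[V/(R\vee1)]$. For independent $p$-values the FDR can be held at any level [2, 3]. The same is not true of $\mathrm{pFDR}=E[V/R\mid R>0]$, and a low FDR may be attained only by rejecting almost nothing.

Chi [5] made this precise by identifying a critical value $\alpha_*$ of the target level $\alpha$. For $\alpha<\alpha_*$, the number of rejections $R_n$ has a finite limit in distribution, as it does when all nulls are true [9]. For $\alpha>\alpha_*$, $R_n/n$ has a positive limit [10] and obeys a law of the iterated logarithm (LIL). For $\alpha=\alpha_*$ and a sufficiently smooth $p$-value distribution, Theorem 2.3 of [5] gives an exponent $\nu_0\in(0,1)$ such that, almost surely,
$$\log R_n/\log n\to\nu_0,\qquad R_n=O\big(n^{\nu_0}(\log n)^{1-\nu_0}\big).\tag{1.1}$$
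The critical level is of special interest, because there the pFDR tends to its lower bound while the number of true discoveries tends to infinity.

Later work has gone in other directions. Chi and Tan [6] studied constraints that apply to all procedures. Neuvial [17, 18] proved central limit theorems above the critical level and extended criticality to adaptive procedures. Kluger and Owen [12] proved central limit theorems under factor models. Roquain and Villers [21] gave exact formulas for finite $n$. To our knowledge, (1.1) has remained the best result at $\alpha_*$, and levels tending to $\alpha_*$ have not been analyzed.

This leaves three questions. How close to $\alpha_*$ can $\alpha$ be before the subcritical approximation fails? What replaces that approximation? And how large and how small can $R_n$ be at $\alpha_*$ as hypotheses accumulate?

We answer all three in terms of an explicit scale $m_n$, which is a constant multiple of $n^{\nu_0}$ in the setting of (1.1). The transition occupies the window $|\alpha-\alpha_*|=O(m_n^{-1/2})$. Inside it, $R_n/m_n$ converges to a last passage time of Brownian motion. At $\alpha_*$, the factor $\log n$ in (1.1) can be replaced by $\log\log n$, and we find the exact constant. The lower envelope is much farther from the typical value: $R_n$ falls infinitely often below $m_n/\{(\log n)^2(\log\log n)^6\}$, and both exponents are sharp.

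Some of the methods have precedents. Brownian motion with a polynomial drift governs the Grenander estimator, including its behavior near the boundary [1, 15], and an LIL for that estimator is proved in [7]. Our scaling limit and upper envelope are of the same kind. The lower envelope is related to quasi-sure integral tests on Wiener space [11, 16], which concern other events. It rests on two estimates for one-sided excursions of the Brownian sheet, which we prove here.

Section 2 states the results, Section 3 applies them to $t$-, $F$- and $z$-tests, and Section 4 contains some remarks. The proofs of the theorems are in the Appendix.

We use the model and notation of [5]. Let $(p_j,\theta_j)$, $j\ge1$, be i.i.d., where $\theta_j$ indicates that the $j$th null is false and $\Pr\{\theta_j=1\}=\pi\in(0,1)$. The $p$-value is uniform if $\theta_j=0$. If $\theta_j=1$, it has a continuous distribution function $G$ with $G(0)=0$. Its marginal distribution function
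$$F(u)=(1-\pi)u+\pi G(u)$$
is therefore continuous and strictly increasing on $[0,1]$. The BH procedure at level $\alpha\in(0,1)$ rejects the nulls with the $R_n$ smallest among the first $n$ $p$-values, where
$$R_n=\max\{k\ge0: p_{n:k}\le\alpha k/n\},\qquad p_{n:0}=0.$$
Let $V_n$ be the number of true nulls rejected. In this model $\mathrm{FDR}=(1-\pi)\alpha$ exactly [3, 21].

**2. Main theoretical results.** Put
$$\alpha_*=\inf_{0<u\le1}\frac{u}{F(u)},\qquad \beta_*=(1-\pi)\alpha_*,\qquad c=\frac{\alpha}{\alpha_*}.$$
The level, and with it $c$, may depend on $n$. The first three theorems concern the case where the line $u/\alpha_*$ touches $F$ only at the origin.

CONDITION A. *$F'(0)$ exists and is finite, $F(u)<F'(0)u$ for $0<u\le1$, and for some real $b,\gamma>0$,*
$$F'(0)u-F(u)\sim bu^{1+\gamma}\qquad\text{as }u\downarrow0 .$$

Under this condition $\alpha_*=1/F'(0)<1$. The hypotheses of [5, Theorem 2.3] imply Condition A with an integer $\gamma\ge1$, and then $\nu_0=2\gamma/(2\gamma+1)$. Define
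$$a=b\alpha_*^{1+\gamma},\qquad m_n=(n^\gamma/a)^{2/(2\gamma+1)},\qquad \lambda_n=\sqrt{m_n}\,(c-1).\tag{2.1}$$

The scale can be motivated as follows. For $c$ near 1, the number of $p$-values below $\alpha k/n$ has mean about $k\{c-a(k/n)^\gamma\}$ and standard deviation about $\sqrt k$. To make $k$ rejections, this number must reach $k$. The deficit $ka(k/n)^\gamma$ equals $\sqrt k$ when $k=m_n$, and $\lambda_n$ measures the contribution of $c-1$ on that scale.

We start below the critical level. Let $\Gamma_k$ be the sum of $k$ i.i.d. $\mathrm{Exp}(1)$ variables and, for $0<c<1$, let $\tau_c=\max\{k\ge0:\Gamma_k\le ck\}$. By [5, Theorem 2.1], $R_n\xrightarrow{d}\tau_c$ for fixed $c$, and
$$\Pr\{\tau_c=k\}=(1-c)e^{-ck}(ck)^k/k!,\qquad k\ge0.\tag{2.2}$$
Write $d_{\rm TV}(X,Y)=\sum_k|\Pr\{X=k\}-\Pr\{Y=k\}|$.

THEOREM 2.1. *Suppose Condition A holds and $F(u')-F(u)\le F'(0)(u'-u)$ for $u<u'$, as is the case if $F$ is concave.*

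(1) *There is $C$, depending only on $F$, such that for all $n$ and all $\alpha<\alpha_*$,*
$$d_{\rm TV}(R_n,\tau_c)\le C\left\{\frac1{n^\gamma(1-c)^{2\gamma+1}}+\frac1{n(1-c)^2}\right\}.\tag{2.3}$$

(2) *Along levels $\alpha_n<\alpha_*$, $d_{\rm TV}(R_n,\tau_c)\to0$ if and only if $\lambda_n\to-\infty$.*

(3) *For fixed $\alpha<\alpha_*$,*
$$\Pr\{R_n=0\}-(1-c)\sim ac^\gamma E[\tau_c^\gamma]\,n^{-\gamma},\qquad \mathrm{pFDR}-\beta_*\sim\beta_*ac^{\gamma-1}E[\tau_c^\gamma]\,n^{-\gamma}.$$

By part (3), the rate $n^{-\gamma}$ in (2.3) is exact when $\gamma\le1$. The next result describes what happens once $\lambda_n$ no longer tends to $-\infty$. For a standard Brownian motion $W$, let
$$T_\lambda=\sup\{t\ge0: W(t)+\lambda t\ge t^{1+\gamma}\}.$$
Almost surely $0<T_\lambda<\infty$, by the LIL for $W$ at zero and at infinity.

THEOREM 2.2. *Suppose Condition A holds.*

(1) *If $\lambda_n\to\lambda\in\mathbb R$, then, with $\xi\sim N(0,1)$ independent of $T_\lambda$,*
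$$\left(\frac{R_n}{m_n},\ \sqrt{m_n}\Big(\frac{V_n}{R_n\vee1}-\beta_*\Big)\right)\xrightarrow{d}\left(T_\lambda,\ \beta_*T_\lambda^\gamma+\xi\sqrt{\frac{\beta_*(1-\beta_*)}{T_\lambda}}\right).\tag{2.4}$$
*All positive moments of $R_n/m_n$ converge to those of $T_\lambda$, and $E[R_n-V_n]\sim(1-\beta_*)m_nE[T_\lambda]$. Furthermore,*
$$\sqrt{m_n}\,\Pr\{R_n=0\}\to E[T_\lambda^\gamma]-\lambda,\qquad \sqrt{m_n}\,(\mathrm{pFDR}-\beta_*)\to\beta_*E[T_\lambda^\gamma].\tag{2.5}$$

(2) *If $\lambda_n\to\infty$ and $c\to1$, then $R_n/(m_n\lambda_n^{1/\gamma})\to1$ in probability.*

Thus the number of rejections at $\alpha_*$ does not concentrate, and the probability of making none is of the exact order $m_n^{-1/2}$.

Our principal result concerns the whole sequence $R_1,R_2,\ldots$ at the critical level.

THEOREM 2.3. *Suppose Condition A holds and $\alpha=\alpha_*$.*

(1) *Almost surely,*
$$\limsup_{n\to\infty}\frac{R_n}{m_n(2\log\log n)^{1/(2\gamma+1)}}=1.\tag{2.6}$$

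(2) *For any nonincreasing sequence $\varepsilon_n\in(0,e^{-4}]$, the probability that $R_n\le\varepsilon_nm_n$ infinitely often is $0$ if*
$$\sum_n\frac{\sqrt{\varepsilon_n}\,\log^2(1/\varepsilon_n)}{n}\tag{2.7}$$
*converges, and $1$ if it diverges.*

(3) *Almost surely, $V_n/R_n\to\beta_*$.*

Taking $\varepsilon_n$ to be a constant multiple of $(\log n)^{-2}(\log\log n)^{-r}$ for large $n$ gives, almost surely,
$$\liminf_{n\to\infty}\frac{R_n(\log n)^2(\log\log n)^r}{m_n}=\begin{cases}0,&r\le6,\\ \infty,&r>6.\end{cases}\tag{2.8}$$
Both statements in (1.1) follow from (2.6) and (2.8), now for every real $\gamma>0$. In our notation, the upper bound of [5] is $m_n\{2(1+\nu_0)\log n\}^{1/(2\gamma+1)}$, which exceeds the true envelope by an unbounded factor. By part (3), the number of true discoveries is asymptotic to $(1-\beta_*)R_n$, so the theorem also gives its envelopes and those of the power.

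Finally, we consider a critical line that touches $F$ away from the origin. No result at $\alpha_*$ is given in [5] for this case. Let $\Phi$ denote the standard normal distribution function.

THEOREM 2.4. *Suppose $F'(0)$ exists and is finite, $c_0:=\alpha_*F'(0)<1$, and $u/F(u)$ has a unique minimizer $u_0$ on $(0,1]$, with $u_0<1$. Let $v_0=F(u_0)$. If $\sqrt n(c-1)\to z\in\mathbb R$, put $q=\Phi\big(z\sqrt{v_0/(1-v_0)}\big)$. Then, for every $k\ge0$ and $\eta\in(0,v_0)$,*
$$\Pr\{R_n=k\}\to(1-q)\Pr\{\tau_{c_0}=k\},\qquad \Pr\{|R_n/n-v_0|<\eta\}\to q,$$
*and*
$$\mathrm{pFDR}\to\frac{\beta_*}{q+(1-q)c_0}.\tag{2.9}$$

Here $R_n$ is either bounded or linear in $n$, each with probability tending to $1/2$ at $\alpha_*$. A similar event of probability $1/2$ was noticed in [8, Section 3] for a degenerate alternative.

Formula (2.9) also points to a qualification of [5, (2.6)], which states that $\mathrm{pFDR}\to\beta_*$ for every $\alpha<\alpha_*$. For such $\alpha$ we have $\Pr\{R_n>0\}\to\alpha F'(0)$, so
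$$\mathrm{pFDR}=\frac{(1-\pi)\alpha}{\Pr\{R_n>0\}}\to\frac{1-\pi}{F'(0)}.$$
This limit equals $\beta_*$ only if $c_0=1$. In the setting of Theorem 2.4, the pFDR drops from $\beta_*/c_0$ to $\beta_*$ across a window of width $n^{-1/2}$.

**3. Examples.** We return to the tests of [5, Section 3], with right-tail $p$-values. If $\rho$ is the likelihood ratio of the test statistic and $x$ is its upper $u$-quantile under the null, then $F'(u)=1-\pi+\pi\rho(x)$.

3.1. *Multiple $t$- and $F$-tests.* Consider $t$-tests with $\nu$ degrees of freedom, or $F$-tests with $(r,\nu)$ degrees of freedom. The false nulls have a common positive noncentrality parameter.

PROPOSITION 3.1. *For these tests, the hypotheses of Theorems 2.1–2.3 on $F$ hold with $\gamma=2/\nu$.*

PROOF. By [5, Sections 3.1 and 3.2], $F$ is strictly concave and $\rho(x)=g(s(x))$, where $g$ is an entire function with positive Taylor coefficients.

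For $t$-tests, $s(x)=x/\sqrt{\nu+x^2}$, so $1-s(x)\sim\nu/(2x^2)$, while $u$ is asymptotic to a multiple of $x^{-\nu}$. For $F$-tests, $s(x)=rx/(\nu+rx)$, so $1-s(x)\sim\nu/(rx)$, while $u$ is asymptotic to a multiple of $x^{-\nu/2}$.

In both cases $1-s(x)\sim Ku^{2/\nu}$ for some $K>0$. Hence $F'(0)-F'(u)\sim\pi g'(1)Ku^{2/\nu}$, and integration gives Condition A. □

At the critical level, these tests therefore make on the order of $n^{4/(\nu+4)}$ discoveries, and the window has width of order $n^{-2/(\nu+4)}$. For $\nu\ge3$, $F$ is not twice differentiable at $0$, so [5, Theorem 2.3] does not apply and even the exponent is new.

Slow convergence to (2.2) was observed in [5, Section 5.1]. With $\nu=10$ and $n=10^5$, the simulated frequency of $R_n=0$ was $0.490$, against a limit of $0.414$. Theorem 2.1(3) shows that the error is positive and decays only like $n^{-1/5}$.

3.2. *Multiple $z$-tests.* Let the null be $N(0,1)$ and the alternative a finite mixture of Gaussians with variances less than 1. Then $F'(0)=1-\pi$, so $c_0=\beta_*<1$. Below the critical level the pFDR tends to 1, in agreement with simulations 1 and 2 in [5, Table 4]. If $u/F(u)$ has a unique minimizer and it is interior, Theorem 2.4 shows that the pFDR at $\alpha_*$ tends to $2\beta_*/(1+\beta_*)$.

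**4. Discussion.** For $t$- and $F$-tests the critical window closes slowly. When $\nu=10$, its width is of order $n^{-1/7}$, so the distinction between subcritical and supercritical levels becomes sharp only for very large $n$. Within the window, the number of discoveries has fluctuations of the same order as its mean.

The factor $\log^2(1/\varepsilon_n)$ in (2.7) reflects the sensitivity of small values of $R_n$ to new data. For $R_n\le\varepsilon m_n$ to occur, the centered empirical process must stay below a boundary over about $L=\log(1/\varepsilon)$ scales. In the Gaussian approximation this has probability of order $\sqrt\varepsilon$. Increasing $n$ by a fraction of order $L^{-2}$ can already undo the event, so each doubling of $n$ offers about $L^2$ opportunities.

We have assumed independent $p$-values and have not treated adaptive procedures or the multi-reference point procedure of [5]. For the upper envelope we have found the exact constant, but not an integral test.

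## APPENDIX: PROOFS

The letters $C$ and $\kappa$ denote positive constants that may change from line to line. They do not depend on $n$, or on $\alpha$ unless $\alpha$ is fixed. Since $\pi$ is in use, $\omega$ denotes $3.14159\ldots$.

A.1. *Preliminaries.* The variables $U_j=F(p_j)$ are i.i.d. uniform. Let
$$N_n(v)=\#\{j\le n:U_j\le v\},\qquad \hat v_n=F(\alpha R_n/n),\qquad \delta(v)=\frac{F^{-1}(v)}{\alpha_*v}-1,$$
with $\delta(0)=0$. Then $0\le\delta\le1/\beta_*-1$, and
$$\hat v_n=\max\{v\in[0,1]:cN_n(v)\ge nv(1+\delta(v))\},\qquad cR_n=cN_n(\hat v_n)=n\hat v_n(1+\delta(\hat v_n)).\tag{A.1}$$
Indeed, the inequality in (A.1) says that $F^{-1}(v)\le\alpha N_n(v)/n$. It implies $N_n(v)\le R_n$, and hence $v\le\hat v_n$. It holds at $\hat v_n$ because $N_n(\hat v_n)\ge R_n$.

By [21, Section 3.1], given $R_n=k\ge1$, $V_n$ is binomial with $k$ trials and success probability $(1-\pi)(\alpha k/n)/F(\alpha k/n)$. That is,
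$$V_n\mid R_n\sim\mathrm{Binomial}\big(R_n,\ \beta_*(1+\delta(\hat v_n))\big).\tag{A.2}$$
Combining this with $\mathrm{FDR}=(1-\pi)\alpha=c\beta_*$ gives the exact identities
$$\Pr\{R_n=0\}=1-c+E\delta(\hat v_n),\qquad \mathrm{pFDR}-\beta_*=\frac{\beta_*E\delta(\hat v_n)}{\Pr\{R_n>0\}}.\tag{A.3}$$

The process $N_n(v)/(nv)$ is a reverse martingale in $v$. Doob's inequality and the binomial Chernoff bound give (cf. [24]), for $y\ge1$,
$$\Pr\Big\{\sup_{w\le v\le1}\frac{N_n(v)}{nv}\ge y\Big\}\le\exp\{-nw(y\log y-y+1)\}.\tag{A.4}$$

From here through Section A.5, assume Condition A and put $w_n=m_n/n$. There are $a_1,a_2>0$ such that
$$\delta(v)\sim av^\gamma\ \ (v\downarrow0),\qquad a_1v^\gamma\le\delta(v)\le a_2v^\gamma\ \ (0\le v\le1),\qquad aw_n^\gamma=m_n^{-1/2}.\tag{A.5}$$
If $\hat v_n\ge w$, the event in (A.4) occurs with $y=(1+a_1w^\gamma)/c$. For bounded $y\ge1$ we have $y\log y-y+1\ge\kappa(y-1)^2$. Taking $w=tw_n$ gives, for $1/2\le c\le2$ and $t>0$,
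$$\Pr\{\hat v_n\ge tw_n\}\le\exp\big\{-\kappa t\,(a_1t^\gamma/a-\lambda_n)_+^2\big\}.\tag{A.6}$$

A Brownian sheet $B(s,v)$ is a continuous centered Gaussian field on $[0,\infty)^2$ with covariance $(s\wedge s')(v\wedge v')$. By the Komlós–Major–Tusnády theorem [14, 4], the sequence $(U_j)$ and a sheet $B$ can be defined on one probability space so that
$$\sup_{0\le v\le1}|N_n(v)-nv-B(n,v)+vB(n,1)|=O(\log^2n)\qquad\text{a.s.}\tag{A.7}$$

A.2. *Proof of Theorem 2.1.* Fix $0\le k\le n$ and put $x=k/n$ and $h_k=F(\alpha k/n)\le cx$. We use the factorization of $\Pr\{R_n=k\}$ from [9, 21]. The event $R_n=k$ occurs if and only if $N_n(h_k)=k$ and $N_n(h_{k+j})<k+j$ for $1\le j\le n-k$.

Given $N_n(h_k)=k<n$, the remaining $n-k$ points are uniform on $(h_k,1]$. By hypothesis,
$$\frac{h_{k+j}-h_k}{1-h_k}\le\frac{cj}{n-k}.$$
Simes' identity [22] states that, for $M$ i.i.d. uniform variables, the $j$th order statistic exceeds $cj/M$ for every $j$ with probability $1-c$. Therefore, for $0\le k\le n$,
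$$\Pr\{R_n=k\}\ge(1-c)\binom nk h_k^k(1-h_k)^{n-k}=:r_k\Pr\{\tau_c=k\}.$$

Write $h=h_k=cx(1-d)$, where $d=\delta(h)/(1+\delta(h))\le a_2x^\gamma$. Both $d$ and $h\le F(\alpha_*)$ are bounded away from 1. We have
$$\log r_k=\sum_{i=0}^{k-1}\log(1-i/n)+k\log(1-d)+(n-k)\log(1-h)+ck.$$
The sum is at least $n\int_0^x\log(1-y)\,dy=-(n-k)\log(1-x)-k$. Also, since $\log y\ge1-1/y$,
$$(n-k)\log\frac{1-h}{1-x}\ge n(x-h)-\frac{n(x-h)^2}{1-h},$$
where the left side is read as $0$ if $k=n$. As $n(x-h)=k(1-c+cd)$, we obtain
$$\log r_k\ge ckd+k\log(1-d)-\frac{kx(1-c+cd)^2}{1-h}.$$
Using $\log(1-d)\ge-d-Cd^2$ and $1-r_k\le-\log r_k$, we get
$$(1-r_k)_+\le Ck\{(1-c)x^\gamma+x^{2\gamma}+(1-c)^2x\}.\tag{A.8}$$

Stirling's bound and $ce^{1-c}\le e^{-(1-c)^2/2}$ give $\Pr\{\tau_c=k\}\le(1-c)k^{-1/2}e^{-k(1-c)^2/2}$ for $k\ge1$. Hence $E\tau_c^s\le C_s(1-c)^{-2s}$ for $s\ge1$. Put $y=n^{-\gamma}(1-c)^{-2\gamma-1}$. By (A.8) and Markov's inequality,
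$$\tfrac12d_{\rm TV}(R_n,\tau_c)\le\sum_{k\le n}(1-r_k)_+\Pr\{\tau_c=k\}+\Pr\{\tau_c>n\}\le C\Big\{y+y^2+\frac1{n(1-c)^2}\Big\}.$$
Since $d_{\rm TV}\le2$, the term $y^2$ can be dropped. This proves (1).

The two terms in (2.3) equal $a^{-1}|\lambda_n|^{-2\gamma-1}$ and $w_n\lambda_n^{-2}$. They tend to zero if $\lambda_n\to-\infty$. Conversely, suppose $-K\le\lambda_n<0$ along a subsequence. For $t\ge1$ and $k_n=\lceil tm_n\rceil$, the central limit theorem gives, along that subsequence,
$$\liminf\Pr\{\tau_c\ge k_n\}\ge\liminf\Pr\{\Gamma_{k_n}\le ck_n\}\ge\Phi(-K\sqrt t).$$
By (A.1) and (A.6), $\limsup\Pr\{R_n\ge k_n\}\le\exp(-\kappa t^{1+2\gamma})$, which is smaller when $t$ is large. This proves (2).

For fixed $c<1$, part (1), (A.1) and (A.5) give $n^\gamma\delta(\hat v_n)\xrightarrow{d}a(c\tau_c)^\gamma$. By (A.4) with $y=1/c$, the variables $n\hat v_n$ have uniformly exponential tails, so the expectations converge too. Now (A.3) proves (3). □

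A.3. *Proof of Theorem 2.2.* By (A.1), $\hat v_n/w_n$ is the largest $t$ at which
$$Z_n(t):=c\,\frac{N_n(tw_n)-tm_n}{\sqrt{m_n}}+\lambda_nt-t\sqrt{m_n}\,\delta(tw_n)$$
is nonnegative. By (A.5), (A.7) and Brownian scaling, $Z_n$ converges in distribution, uniformly on compact sets, to $Z(t)=W(t)+\lambda t-t^{1+\gamma}$.

For $0<t<K$, the variable $\max_{[t,K]}Z$ has a density, because it is the sum of $Z(t)$ and an independent variable. Thus
$$\Pr\Big\{\max_{[t,K]}Z_n\ge0\Big\}\to\Pr\Big\{\max_{[t,K]}Z\ge0\Big\}.$$
The left side differs from $\Pr\{\hat v_n\ge tw_n\}$ by at most $\Pr\{\hat v_n>Kw_n\}$. Letting $K\to\infty$ and using (A.6), we obtain $\hat v_n/w_n\xrightarrow{d}T_\lambda$. By (A.1) and (A.5),
$$\big(R_n/m_n,\ \sqrt{m_n}\,\delta(\hat v_n)\big)\xrightarrow{d}(T_\lambda,T_\lambda^\gamma).$$

The two coordinates are bounded by $C\hat v_n/w_n$ and $C(\hat v_n/w_n)^\gamma$. By (A.6), all their moments converge. Since $T_\lambda>0$, we have $R_n\to\infty$ in probability, and (A.3) gives (2.5). The binomial central limit theorem, applied conditionally on $R_n$ in (A.2), gives (2.4). Taking expectations in (A.2) gives the formula for $E[R_n-V_n]$.

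For (2), put $v_n=w_n\lambda_n^{1/\gamma}$. Then $av_n^\gamma=c-1\to0$ and $nv_n(c-1)^2=\lambda_n^{2+1/\gamma}\to\infty$. Doob's $L^2$ inequality gives
$$\sup_{v\ge v_n/2}|N_n(v)/(nv)-1|=O_p((nv_n)^{-1/2})=o_p(c-1).$$
Uniformly in $v\ge v_n/2$, the inequality in (A.1) therefore reads $\delta(v)\le av_n^\gamma(1+o_p(1))$. By (A.5), $\hat v_n/v_n\to1$ in probability, and (2) follows from (A.1). □

A.4. *Two estimates for the Brownian sheet.* Let $\varphi(\varepsilon)=\sqrt\varepsilon\log^2(1/\varepsilon)$, which is increasing on $(0,e^{-4}]$.

LEMMA A.1. *For each $A>0$ there is $C_A$ such that, for $0<\varepsilon\le e^{-4}$,*
$$\Pr\{\text{for some }s\in[1,2],\ B(s,t)\le At\text{ for all }t\in[\varepsilon,1]\}\le C_A\varphi(\varepsilon).$$

PROOF. Let $L=\lfloor\log(1/\varepsilon)\rfloor$ and $I_j=(e^{-j},e^{1-j}]$ for $1\le j\le L$. For a function $g$ that is continuous on each $I_j$, put
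$$\Psi(g)=\Pr\{W(t)\le g(t)\text{ for all }t\in(e^{-L},1]\}.$$
The functional $\Psi$ is log-concave. For finitely many $t$, this is Prékopa's theorem [20] that marginals of log-concave functions are log-concave. The general case follows by a monotone limit.

Let $g_0(t)=At$. For $y\ge0$ and $1/2\le T\le1$, the formula for the maximum of Brownian motion with drift gives
$$\Pr\Big\{\max_{t\le T}(W(t)-At)\le y\Big\}=\Phi\Big(\frac{AT+y}{\sqrt T}\Big)-e^{-2Ay}\Phi\Big(\frac{AT-y}{\sqrt T}\Big)\le C_Ay.$$
By the Markov property at time $e^{-L}$,
$$\Psi(g_0)\le C_AE\big(Ae^{-L}-W(e^{-L})\big)_+\le C_A\sqrt\varepsilon.\tag{A.9}$$

Cover $[1,2]$ by intervals of length $\Delta=\sigma^2/L^2$, where the absolute constant $\sigma\in(0,1)$ is chosen below. On one such interval $[s_0,s_0+\Delta]$, with $s_0\ge1$, write
$$B(s_0+r\Delta,t)=\sqrt{s_0}\,W(t)+\sqrt\Delta\,B'(r,t),\qquad 0\le r\le1,$$
where $W$ and the sheet $B'$ are independent. Let
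$$M_j=\sup\{|B'(r,t)|/\sqrt t:\ r\le1,\ t\in I_j\},\qquad f(t)=M_j\sqrt t\quad(t\in I_j).$$
The $M_j$ are identically distributed by scaling. By Fernique's theorem, $E\exp(\kappa_0M_1^2)<\infty$ for some $\kappa_0>0$. Given $B'$, the probability that the event of the lemma occurs for some $s$ in this interval is at most $\Psi(g_0+\sqrt\Delta f)$.

Now write
$$g_0=\Big(1-\frac1L\Big)(g_0+\sqrt\Delta f)+\frac1L\big(g_0-(L-1)\sqrt\Delta f\big).$$
The function in the last parentheses is at least $-\sigma f$. By log-concavity, monotonicity and $\Psi\le1$,
$$\Psi(g_0+\sqrt\Delta f)\le\Psi(g_0)\,\Psi(-\sigma f)^{-1/L}.\tag{A.10}$$

Slepian's inequality [23] says that, with variances fixed, increasing the covariances of a centered Gaussian process increases the probability of staying below a given boundary. Compare $W$ with a process that uses an independent copy of $W$ on each $I_j$. By scaling, this gives
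$$\Psi(-\sigma f)\ge\prod_{j=1}^LH(\sigma M_j),\qquad H(x)=\Pr\{W(t)\le-x\sqrt t,\ 1\le t\le e\}.$$
For $x\ge0$ and an absolute constant $C_1$,
$$H(x)\ge\Phi(-2x-1)\Pr\Big\{\max_{t\le e-1}W(t)\le1\Big\}\ge C_1^{-1}e^{-C_1x^2}.$$
Choose $\sigma$ with $C_1\sigma^2\le\kappa_0$. By convexity of the exponential,
$$E\,\Psi(-\sigma f)^{-1/L}\le C_1E\exp\Big(\frac{\kappa_0}L\sum_jM_j^2\Big)\le C_1E\exp(\kappa_0M_1^2)<\infty.$$
By (A.9) and (A.10), each interval contributes at most $C_A\sqrt\varepsilon$. There are $O(L^2)$ intervals. □

LEMMA A.2. *Let $s,s'>0$ and $\rho=\sqrt{(s\wedge s')/(s\vee s')}$. Let $I=[xe^{-L},x]$ and $I'=[x'e^{-L'},x']$, where $x,x',L,L'>0$. Put*
$$P=\Pr\{B(s,\cdot)\le0\text{ on }I,\ B(s',\cdot)\le0\text{ on }I'\}.$$
*Then*
$$P\le\exp\Big\{-\frac L2-\frac{\sqrt{1-\rho^2}}{2\omega}L'\Big\},\qquad P\le\exp\Big\{-\frac{L+L'}2+\rho(L\wedge L')\Big\}.\tag{A.11}$$

PROOF. Let $X$ be the stationary planar Ornstein–Uhlenbeck process with generator $\frac12\nabla^2-\frac12z\cdot\nabla$. It is reversible with respect to the standard Gaussian measure $\mu$. Comparing covariances shows that the processes $B(s,e^y)/\sqrt{se^y}$ and $B(s',e^y)/\sqrt{s'e^y}$ have the joint law of the projections of $X_y$ on two unit vectors with inner product $\rho$.

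Consider a wedge with vertex $0$ and angle $\omega/\zeta$, where $1\le\zeta\le2$. Let $Q_t$ be the semigroup of $X$ killed on leaving it, which is symmetric on $L^2(\mu)$. In polar coordinates $(r,\phi)$ measured from the axis of the wedge, $h=r^\zeta\cos(\zeta\phi)$ is positive inside the wedge, harmonic, and homogeneous of degree $\zeta$. The generator therefore maps $h$ to $-\zeta h/2$. A nonnegative local martingale is a supermartingale, so $Q_th\le e^{-\zeta t/2}h$.

We apply the Schur test. By Cauchy–Schwarz and symmetry, for $f$ supported in the wedge,
$$\int(Q_tf)^2d\mu\le e^{-\zeta t/2}\int h\,Q_t(f^2/h)\,d\mu=e^{-\zeta t/2}\int(f^2/h)\,Q_th\,d\mu\le e^{-\zeta t}\int f^2d\mu.$$
Thus $\|Q_t\|\le e^{-\zeta t/2}$ on $L^2(\mu)$.

Let $L_0$ be the length of $\log I\cap\log I'$. On this overlap, $X$ must stay in a wedge of angle $\vartheta=\omega/2+\arcsin\rho$; put $\zeta=\omega/\vartheta$. On the rest of either interval it must stay in a half-plane, which has angle $\omega$. Open and closed wedges give the same probability, because the maximum of a projection over an interval is almost surely nonzero.

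By the Markov property, $P$ is the inner product of $1$ with a product of these semigroups applied to $1$. Any gap between the intervals contributes an unkilled semigroup, which is a contraction. Hence
$$P\le\exp\{-(L+L'-2L_0)/2-\zeta L_0/2\}.$$
The first bound in (A.11) follows from $1\ge\zeta-1=(\arccos\rho)/\vartheta\ge\sqrt{1-\rho^2}/\omega$. The second follows from $1-\zeta/2=(\arcsin\rho)/\vartheta\le\rho$. □

A.5. *Proof of Theorem 2.3.* Now $c=1$, so $\hat v_n$ is the largest $v$ with $N_n(v)-nv\ge nv\delta(v)$. Parts (1) and (2) depend only on the law of $(U_j)$, so we may work on the space of (A.7). Almost surely,
$$\sup_{w_n(\log n)^{-4}\le v\le1}\frac{|N_n(v)-nv-B(n,v)|}{nv\delta(v)}\to0.\tag{A.12}$$
To see this, note that the numerator is $O(\log^2n+v\sqrt n\log n)$. By (A.5), the ratio is then $O\{(m_n^{-1/2}+w_n^{1/2})(\log n)^C\}$, and both $m_n^{-1}$ and $w_n$ are constant multiples of negative powers of $n$.

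*Upper envelope.* Fix $x>0$ and put $v_n=xw_n(2\log\log n)^{1/(2\gamma+1)}$ and $t_n=n/v_n$. The sequence $v_n$ is eventually decreasing, and
$$n\delta(v_n)\sim n\inf_{v\ge v_n}\delta(v)\sim x^{\gamma+1/2}\sqrt{2t_n\log\log n}.\tag{A.13}$$
By time inversion, $\tilde B(s,y)=yB(s,1/y)$ is a Brownian sheet.

Suppose $x<1$. For large $n$, the sequence $B(n,v_n)/v_n=\tilde B(n,1/v_n)$ has the same law as the sequence $W(t_n)$. Since $t_{n+1}/t_n\to1$ and $\log\log t_n\sim\log\log n$, the LIL gives
$$\limsup_n\frac{B(n,v_n)}{v_n\sqrt{2t_n\log\log n}}=1\qquad\text{a.s.}$$
By (A.12) and (A.13), $\hat v_n\ge v_n$ infinitely often.

Suppose $x>1$, and fix $1<x'<x^{\gamma+1/2}$. By (A.12) and (A.13), for large $n$ the event $\hat v_n\ge v_n$ implies
$$\max_{y\le1/v_n}\tilde B(n,y)\ge x'\sqrt{2t_n\log\log n}.$$
The reflection inequality for the sheet [19] gives $\Pr\{\max_{[0,S]\times[0,Y]}\tilde B\ge z\}\le4e^{-z^2/(2SY)}$ for $z>0$. Apply it to the blocks $\beta^{i-1}\le n\le\beta^i$, where $1<\beta<x'$. In a large block, $t_n$ varies by a factor of at most $\beta^2$. The probability for block $i$ is therefore at most $i^{-(x'/\beta)^2+o(1)}$, which is summable. Hence $\hat v_n<v_n$ eventually.

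In particular $\hat v_n\to0$ almost surely, so $R_n=n\hat v_n(1+o(1))$ by (A.1). This proves (1).

*Lower envelope, convergent case.* By Cauchy condensation, (2.7) converges if and only if $\sum_k\varphi(\varepsilon_{2^k})<\infty$. Suppose it does, and put $\eta_k=\varepsilon_{2^k}\vee k^{-3}$ for large $k$. Then $\sum_k\varphi(\eta_k)<\infty$.

Let $N=2^k$, and suppose that $R_n\le\varepsilon_nm_n$ for some $n\in[N,2N]$. Then $\hat v_n\le R_n/n\le\eta_kw_N$. Hence $N_n(v)-nv<nv\delta(v)$ for $v>\eta_kw_N$. For large $k$, (A.12) applies to these $v$ and gives
$$B(n,v)\le2nv\delta(v)\le4a_2Nw_N^\gamma v,\qquad \eta_kw_N<v\le w_N.$$
So the Brownian sheet $B(Ns,w_Nt)/\sqrt{m_N}$ satisfies the event in Lemma A.1 with $A=4a_2/a$ and $\varepsilon=\eta_k$. By the Borel–Cantelli lemma, this happens for only finitely many $k$.

*Lower envelope, divergent case.* Now put $\eta_k=\varepsilon_{2^{k+1}}/2$, so that $\sum_k\varphi(\eta_k)=\infty$. For a large $k_0$, let $\mathcal K=\{k\ge k_0:\eta_k\ge k^{-3}\}$. The omitted terms have a finite sum, so $\sum_{k\in\mathcal K}\varphi(\eta_k)=\infty$.

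For $k\in\mathcal K$, let $L_k=\log(1/\eta_k)$ and $J_k=\lceil L_k^2\rceil$. Define the block
$$\mathcal N_k=\{\lceil2^{k+j/J_k}\rceil:0\le j<J_k\}\subset[2^k,2^{k+1}).$$
Since $J_k=O(\log^2k)$, the logarithms of its $J_k$ points are at least $1/(2J_k)$ apart if $k_0$ is large. For $n\in\mathcal N_k$, let
$$\mathcal E_n=\{B(n,\cdot)\le0\text{ on }[\eta_kw_n,w_n]\}\cap\{B(n,v)\le\tfrac12nv\delta(v)\text{ for }v\in[w_n,1]\}.$$
By (A.12), for large $n$ the event $\mathcal E_n$ implies $\hat v_n<\eta_kw_n$. It then implies $R_n\le2\eta_km_n\le\varepsilon_nm_n$.

Scaling, independent increments and the arcsine law give
$$\Pr(\mathcal E_n)\ge\frac{\arcsin\sqrt{\eta_k}}{\omega}\,\Pr\Big\{W(t)-W(1)\le\frac{a_1t}{2a}\text{ for all }t\ge1\Big\}\ge\kappa e^{-L_k/2}.$$
Let $S_M$ count the events $\mathcal E_n$ that occur in the blocks with $k\le M$. Put $\mu_M=\sum_{k\in\mathcal K,\,k\le M}J_ke^{-L_k/2}$. Then $ES_M\ge\kappa\mu_M\to\infty$.

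To bound $ES_M^2$, consider $n\in\mathcal N_k$ and $n'\in\mathcal N_{k'}$. By symmetry, and at the cost of a factor 2, we may assume $L_{k'}\ge L_k$. Let $\rho=\exp(-\frac12|\log(n/n')|)$. By the second bound in (A.11), the pairs with $\rho L_k\le1$ contribute at most $e\mu_M^2$.

For the other pairs, fix $n$. By the first bound in (A.11), the block $\mathcal N_{k'}$ contributes at most $e^{-L_k/2}D_{k'}$, where
$$D_{k'}=\sum_{n'\in\mathcal N_{k'}}\exp\big\{-L_{k'}\sqrt{1-\rho^2}/(2\omega)\big\}.$$
On either side of $n$, number the points of $\mathcal N_{k'}$ by $i=0,1,\ldots$ in order of distance from $n$. The $i$th point has $1-\rho^2\ge i/(4J_{k'})$. Since $J_{k'}\le2L_{k'}^2$,
$$D_{k'}\le2\sum_{i\ge0}e^{-\kappa\sqrt i}\le C.$$
If $|k-k'|\ge3$, then $1-\rho^2\ge3/4$ throughout the block, and we have the better bound
$$D_{k'}\le J_{k'}e^{-\kappa L_{k'}}\le C/L_{k'}\le C/L_k.$$
Finally, $\rho L_k>1$ requires $|k-k'|\le1+2\log_2L_k\le CL_k$. The sum of $D_{k'}$ over the relevant blocks is thus bounded by a constant. Summing over $n$ gives
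$$ES_M^2\le C(\mu_M^2+\mu_M).$$

The Kochen–Stone lemma [13] states that, when $ES_M\to\infty$, the probability of infinitely many occurrences is at least $\limsup(ES_M)^2/ES_M^2$. This quantity is positive here, so $R_n\le\varepsilon_nm_n$ infinitely often with positive probability. That event is invariant under finite permutations of $(U_j)$. By the Hewitt–Savage zero–one law, its probability is 1. This proves (2).

*False discovery proportion.* Let $\mathcal A_n=\{R_n\ge m_n(\log n)^{-3}\}$. By (2), almost surely $\mathcal A_n$ holds for all large $n$. By (A.2) and Hoeffding's inequality, for $\eta>0$,
$$\Pr\big(\mathcal A_n\cap\{|V_n/R_n-\beta_*(1+\delta(\hat v_n))|>\eta\}\big)\le2\exp\{-2\eta^2m_n(\log n)^{-3}\}.$$
The right side is summable and $\delta(\hat v_n)\to0$ almost surely, which proves (3). □

A.6. *Proof of Theorem 2.4.* In this case $\delta$ is continuous on $(0,1]$, vanishes there only at $v_0$, and satisfies $\delta(0+)=1/c_0-1>0$. Fix $v_1\in(0,v_0)$. The inequality in (A.1) can be written as $Y_n(v)\ge0$, where
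$$Y_n(v)=c\,\frac{N_n(v)-nv}{\sqrt n}+\sqrt n(c-1)v-\sqrt n\,v\delta(v).$$
By Donsker's theorem, the first two terms converge to a continuous process. Hence, with probability tending to 1, $Y_n$ is negative on $[v_1,1]$ outside any fixed neighborhood of $v_0$. Since the last term is nonpositive and vanishes at $v_0$, asymptotic equicontinuity gives
$$\max_{[v_1,1]}Y_n=Y_n(v_0)+o_p(1).$$
Also, $Y_n(v_0)$ converges to a normal variable with mean $zv_0$ and variance $v_0(1-v_0)$. The events $\{\hat v_n\ge v_1\}$ and $\{Y_n(v_0)\ge0\}$ therefore differ by an event of probability $o(1)$, and their probabilities tend to $q$. On these events, $\hat v_n$ and $R_n/n$ tend to $v_0$ in probability.

On $(0,v_1]$, the function $(1+\delta)/c$ is bounded below by a constant greater than 1 for large $n$. By (A.1) and (A.4), $\Pr\{\hat v_n<v_1,\ R_n>K\}\le e^{-\kappa K}$. Outside this exceptional event, $\hat v_n<v_1$ implies
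$$R_n=\max\{k\le K:nU_{n:k}\le nF(\alpha k/n)\}.$$

Given $N_n(v_0)$, the points below $v_0$ are i.i.d. uniform on $[0,v_0]$, and $N_n(v_0)/n\to v_0$ in probability. Hence $(nU_{n:k})_{k\le K}$ converges in distribution to $(\Gamma_k)_{k\le K}$ and is asymptotically independent of $Y_n(v_0)$. Moreover, $nF(\alpha k/n)\to c_0k$.

Letting $n\to\infty$ and then $K\to\infty$ proves the two assertions about $R_n$. In particular, $\Pr\{R_n>0\}\to q+(1-q)c_0$. Dividing $\mathrm{FDR}=c\beta_*$ by this probability gives (2.9). □

## REFERENCES

[1] Balabdaoui, F., Jankowski, H., Pavlides, M., Seregin, A. and Wellner, J. A. (2011). On the Grenander estimator at zero. *Statist. Sinica* **21** 873–899.

[2] Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate: A practical and powerful approach to multiple testing. *J. Roy. Statist. Soc. Ser. B* **57** 289–300.

[3] Benjamini, Y. and Yekutieli, D. (2001). The control of the false discovery rate in multiple testing under dependency. *Ann. Statist.* **29** 1165–1188.

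[4] Castelle, N. and Laurent-Bonvalot, F. (1998). Strong approximations of bivariate uniform empirical processes. *Ann. Inst. H. Poincaré Probab. Statist.* **34** 425–480.

[5] Chi, Z. (2007). On the performance of FDR control: Constraints and a partial solution. *Ann. Statist.* **35** 1409–1431.

[6] Chi, Z. and Tan, Z. (2008). Positive false discovery proportions: Intrinsic bounds and adaptive control. *Statist. Sinica* **18** 837–860.

[7] Dümbgen, L., Wellner, J. A. and Wolff, M. (2016). A law of the iterated logarithm for Grenander's estimator. *Stochastic Process. Appl.* **126** 3854–3864.

[8] Ferreira, J. A. and Zwinderman, A. H. (2006). On the Benjamini–Hochberg method. *Ann. Statist.* **34** 1827–1849.

[9] Finner, H. and Roters, M. (2002). Multiple hypotheses testing and expected number of type I errors. *Ann. Statist.* **30** 220–238.

[10] Genovese, C. and Wasserman, L. (2002). Operating characteristics and extensions of the false discovery rate procedure. *J. R. Stat. Soc. Ser. B* **64** 499–517.

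[11] Khoshnevisan, D., Levin, D. A. and Méndez-Hernández, P. J. (2004). Capacities in Wiener space, quasi-sure lower functions, and Kolmogorov's ε-entropy. arXiv:math/0410236.

[12] Kluger, D. M. and Owen, A. B. (2021). A central limit theorem for the Benjamini–Hochberg false discovery proportion under a factor model. arXiv:2104.08687.

[13] Kochen, S. and Stone, C. (1964). A note on the Borel–Cantelli lemma. *Illinois J. Math.* **8** 248–251.

[14] Komlós, J., Major, P. and Tusnády, G. (1975). An approximation of partial sums of independent RV's, and the sample DF. I. *Z. Wahrsch. Verw. Gebiete* **32** 111–131.

[15] Kulikov, V. N. and Lopuhaä, H. P. (2006). The behavior of the NPMLE of a decreasing density near the boundaries of the support. *Ann. Statist.* **34** 742–768.

[16] Mountford, T. S. (1992). Quasi-everywhere upper functions. In *Séminaire de Probabilités XXVI*. Springer, Berlin.

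[17] Neuvial, P. (2008). Asymptotic properties of false discovery rate controlling procedures under independence. *Electron. J. Stat.* **2** 1065–1110.

[18] Neuvial, P. (2013). Asymptotic results on adaptive false discovery rate controlling procedures based on kernel estimators. *J. Mach. Learn. Res.* **14** 1423–1459.

[19] Orey, S. and Pruitt, W. E. (1973). Sample functions of the $N$-parameter Wiener process. *Ann. Probab.* **1** 138–163.

[20] Prékopa, A. (1973). On logarithmic concave measures and functions. *Acta Sci. Math. (Szeged)* **34** 335–343.

[21] Roquain, E. and Villers, F. (2011). Exact calculations for false discovery proportion with application to least favorable configurations. *Ann. Statist.* **39** 584–612.

[22] Simes, R. J. (1986). An improved Bonferroni procedure for multiple tests of significance. *Biometrika* **73** 751–754.

[23] Slepian, D. (1962). The one-sided barrier problem for Gaussian noise. *Bell System Tech. J.* **41** 463–501.

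[24] Wellner, J. A. (1978). Limit theorems for the ratio of the empirical distribution function to the true distribution function. *Z. Wahrsch. Verw. Gebiete* **45** 73–88.
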